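\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\def\R{{\mathbb R}} \def\Z{{\mathbb Z}} \def\T{{\mathbb T}}
\def\cH{{\mathcal H}} \def\cD{{\mathcal D}} \def\cA{{\mathcal A}}
\def\cO{{\mathcal O}} \def\cX{{\mathcal X}} \def\cS{{\mathcal S}}
\def\cU{{\mathcal U}} \def\cV{{\mathcal V}} \def\cC{{\mathcal C}}
\DeclareMathOperator{\intt}{int} \DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\adj}{adj} \DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\flux}{flux} \DeclareMathOperator{\id}{id}

\newtheorem{MainThm}{Theorem} \renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Claim}[Lemma]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}

\title{Generic rotation intervals.}
\author{Claude}
\date{Autonomous unpublished manuscript}

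\begin{document}

\begin{abstract}
We prove that the rotation interval is locally constant on a $C^r$ open and dense set of torus diffeomorphisms homotopic to a Dehn twist, for every $1\le r\le\infty$. No twist condition is assumed. The same holds for area preserving maps, with free or prescribed flux, and for real analytic maps. For $r=1$ the endpoints of the generic interval are rational.
\end{abstract}

\maketitle
\tableofcontents

Let $\T^2=\R^2/\Z^2$ and fix an integer $k\ge1$. Denote by $\cH_k$ the set of homeomorphisms of the plane of the form
$$
f(x,y)=(x+ky,\,y)+\psi(x,y),\qquad \psi=(\psi_1,\psi_2)\ \text{ $\Z^2$-periodic},
$$
with the uniform topology on $\psi$. These are the lifts of the torus homeomorphisms homotopic to the Dehn twist $(x,y)\mapsto(x+ky,y)$. Write $x(z)$, $y(z)$ for the coordinates of $z\in\R^2$. The function $y(f^nz)-y(z)$ is $\Z^2$-periodic, and by subadditivity the limits
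$$
\rho^-(f):=\lim_n\tfrac1n\min_z\big[y(f^nz)-y(z)\big],\qquad
\rho^+(f):=\lim_n\tfrac1n\max_z\big[y(f^nz)-y(z)\big]
$$
exist. The {\it rotation interval} of $f$ is $\rho(f):=[\rho^-(f),\rho^+(f)]$. It is the set of averages of $\psi_2$ with respect to the invariant probabilities on $\T^2$, and its endpoints are attained by ergodic measures (cf.\ Doeff \cite{Do}). If $f$ preserves area, its {\it flux} is $\flux(f):=\int_{\T^2}\psi_2\in\rho(f)$.

For $r\in\{1,2,\dots,\infty\}$, $c\in\R$ and $\beta>0$ consider the following spaces.
\begin{enumerate}[(i)]
\item $\cD^r$, the $C^r$ diffeomorphisms in $\cH_k$, with the $C^r$ topology.
\item $\cA^r\subset\cD^r$, the area preserving ones.
\item $\cA^r_c\subset\cA^r$, those with flux $c$.
\item $\cO^\beta$, the diffeomorphisms in $\cH_k$ for which $\psi$ has a bounded holomorphic extension to $\{|\operatorname{Im}x|,|\operatorname{Im}y|<\beta\}$, with the supremum norm of the extension.
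\end{enumerate}
If $\cX$ is one of them, let
$$
\cS(\cX):=\{\,f\in\cX\;|\;\rho\text{ is constant on a neighbourhood of $f$ in }\cX\,\}.
$$
We will prove

\begin{MainThm}\label{A}
The set $\cS(\cX)$ is open and dense in $\cX$.

More precisely, if $\rho^+$ is not locally constant at $f\in\cX$, then $f$ is a limit in $\cX$ of maps $g$ such that $\rho^+$ is constant and rational on a $C^0$ neighbourhood of $g$ in $\cH_k$. The same holds for $\rho^-$.
\end{MainThm}

\begin{MainThm}\label{B}
If $\cX$ is $\cD^1$, $\cA^1$ or $\cA^1_c$, then $\rho^-(f)$ and $\rho^+(f)$ are rational for every $f\in\cS(\cX)$.
\end{MainThm}

The flux belongs to $\rho(f)$ and is nowhere locally constant on $\cA^r$. Thus we get

\begin{MainCor}\label{C}
The set of $f\in\cA^r$ with $\rho^-(f)<\rho^+(f)$ contains an open and dense set.
\end{MainCor}

Generic stability of rotation sets is known in the $C^0$ topology for maps homotopic to the identity. It is due to Passeggi \cite{Pa}, and to Guih\'eneuf and Koropecki \cite{GK} for area preserving maps. In the smooth topologies Addas-Zanata \cite{AZ25} proves that for $C^r$ generic {\it twist maps}, those with $\partial_y\,x(f)>0$, both endpoints of $\rho$ are rational and locally constant under $C^0$ perturbations. He also proves Corollary~\ref{C} for twist maps. There the twist condition allows one to move the interval by vertical translations. Without it we know no perturbation which acts monotonically on $\rho^+$, and for $r\ge2$ the closing lemma is not available. To our knowledge Theorem~\ref{A} was open for every $r\ge1$.

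Theorems \ref{A} and \ref{B} settle both stability and rationality in the $C^1$ topology. For $r\ge2$ we settle only stability: we do not decide whether an endpoint can be constant and irrational on an open set of maps without twist. We say nothing about the homotopy class of the identity.

Theorem~\ref{A} comes from a statement about paths. Let $z$ be a fixed point of a $C^2$ plane diffeomorphism $G$ and let $D:=DG(z)-I$. We say that $z$ is {\it non-degenerate} if $\det D\ne0$. We say that $z$ is a {\it fold} if $D$ has rank one and
$$
\xi\big(D^2G(z)(e,e)\big)\ne0,
$$
where $e\neq0$ is a vector with $De=0$ and $\xi\ne0$ is a linear form with $\xi D=0$. Quadratic saddle-nodes and saddle-centers are folds. A path $(f_t)_{t\in[0,1]}$ in $\cD^2$ is {\it ordinary at} $p/q$, written in lowest terms with $q\ge1$, if for every $t$ each fixed point of $f_t^q-(0,p)$ is non-degenerate or a fold.

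\begin{MainThm}\label{D}
If $(f_t)$ is ordinary at $p/q$ and $\rho^+(f_0)<p/q<\rho^+(f_1)$, then there is $t$ such that $\rho^+\equiv p/q$ on a $C^0$ neighbourhood of $f_t$.
\end{MainThm}

\begin{MainCor}\label{E}
For a residual set of $C^\infty$ paths in $\cD^\infty$, $\cA^\infty$ or $\cA^\infty_c$, the continuous functions $t\mapsto\rho^\pm(f_t)$ are locally constant on an open and dense subset of $[0,1]$.
\end{MainCor}

Theorem~\ref{D} is closely related to the rational mode locking found by Addas-Zanata and Le Calvez \cite{AL} for maps homotopic to the identity whose rotation set has interior. We take from them the idea of removing a fixed point near which some coordinate increases along orbits, which they call {\it trivializable}. They obtain such coordinates for saddle-nodes and for analytic area preserving maps. Lemma~\ref{lyap} gives them for all $C^2$ folds.

The proof of Theorem~\ref{A} has two steps. In section~\ref{Strap} we prove a Poincar\'e--Birkhoff theorem which tolerates folds: if all the fixed points are folds, then one end of the annulus $\R^2/(\Z\times0)$ has a trapping neighbourhood. Nothing is assumed on the rotation interval. In section~\ref{Slock} we follow an ordinary path up to the first parameter at which the lower end has no trapping neighbourhood, and we show that it has already crossed a plateau. No orbit is closed in these two steps. In Appendix~\ref{Aord} we make paths ordinary by composing with finitely many trigonometric shears, which is why the analytic case is included.

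Theorem~\ref{B} is proved in section~\ref{Sclose}. It needs a $C^1$ closing lemma which controls the rotation number. Guih\'eneuf \cite{Gu} obtained one for maps homotopic to the identity, following Abdenur and Crovisier \cite{AC}. We prove the version that we need by their method, which rests on Pugh \cite{Pu} and on Bonatti and Crovisier \cite{BC}.

The conjugacy by $z\mapsto-z$ preserves $\cH_k$, exchanges $\rho^+$ with $-\rho^-$ and changes the sign of the flux. So it is enough to study $\rho^+$.

\section{Maps whose fixed points are folds have a trap.}\label{Strap}

Throughout the section $G(x,y)=(x+jy,y)+\psi(x,y)$ belongs to $\cH_j$ with $j\ge1$, and $|\psi_1|,|\psi_2|\le m$. Such a map preserves orientation and commutes with the translation by $(1,0)$. Its fixed points lie in $\{|y|\le m\}$.

\subsection{Traps.}

\begin{Definition}
A {\it lower trap} of height $L$ for $G$ is a closed set $A\subset\R^2$, invariant under the translation by $(1,0)$, such that
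$$
\{y\le-L\}\subset A\subset\{y\le L\}\qquad\text{and}\qquad G(A)\subset\intt A.
$$
An {\it upper trap} is defined in the same way with $\{y\ge L\}\subset A\subset\{y\ge-L\}$.
\end{Definition}

\begin{Lemma}\label{trap}\quad
\begin{enumerate}[(a)]
\item If $G$ has a lower trap of height $L$, then $y(G^nz)-y(z)\le2L+1$ for all $z$ and all $n\ge0$. In particular $\rho^+(G)\le0$. If $G$ has an upper trap, then $\rho^-(G)\ge0$.
\item A trap for $G$ is also a trap for every map of $\cH_j$ close enough to $G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We treat lower traps. In (a), by periodicity we can assume that $-L-1<y(z)\le-L$. Then the forward orbit of $z$ stays in $A$. For (b), the set $A\cap\{y\ge-L-m-1\}$ is compact modulo horizontal translations, so its image is at positive distance from the complement of $\intt A$. The rest of $A$ is sent into $\{y<-L\}$ by any map at distance less than $1$ from $G$.
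\end{proof}

The goal of this section is

\begin{Proposition}\label{PB}
Suppose that $G$ has no fixed points, or that $G$ is a $C^2$ diffeomorphism and all its fixed points are folds. Then $G$ has a lower trap or an upper trap of height $L=m+2$.
\end{Proposition}

The case without fixed points is a form of the classical topological Poincar\'e--Birkhoff theorem, see Guillou \cite{Gui}. A set $U$ is {\it free} for $G$ if $G(U)\cap U=\emptyset$. We use free tilings as in \cite{LS,LR}, together with

\begin{Lemma}[Franks {\cite[Proposition 1.3]{Fr}}]\label{franks}
Let $G$ be an orientation preserving homeomorphism of $\R^2$. If there are pairwise disjoint free open discs $U_i$, $i\in\Z/n\Z$, with $G(U_i)\cap U_{i+1}\ne\emptyset$ for all $i$, then $G$ has a fixed point.
\end{Lemma}

\subsection{A coordinate which increases near a fold.}

\begin{Lemma}\label{lyap}
If $z_0$ is a fold of an orientation preserving $C^2$ diffeomorphism $G$, there is a quadratic polynomial $\ell$ with $\ell(z_0)=0$ and $d\ell(z_0)\ne0$ such that
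$$
\ell(Gz)-\ell(z)=\Psi(z-z_0)+o(|z-z_0|^2),
$$
where $\Psi$ is a positive definite quadratic form. In particular $z_0$ is an isolated fixed point.
\end{Lemma}

\begin{proof}
Assume that $z_0=0$ and write $M:=DG(0)$. Choose the sign of $\xi$ so that $\xi(D^2G(0)(e,e))>0$. The eigenvalues of $M$ are $1$ and $\lambda=\det M>0$. There are linear coordinates $(u,v)$ with $\{v=0\}=\R e$ in which
$$
M(u,v)=(u,\lambda v)\quad\text{if }\lambda\ne1,\qquad M(u,v)=(u+v,v)\quad\text{if }\lambda=1.
$$
Let $\Theta:=v^2/(\lambda^2-1)$ in the first case and $\Theta:=uv$ in the second. In both cases $\Theta\circ M-\Theta=v^2$. Since $\xi\circ M=\xi$, the polynomial $\ell:=\xi+\kappa\Theta$ satisfies the required expansion with
$$
\Psi(z)=\tfrac12\,\xi\big(D^2G(0)(z,z)\big)+\kappa v^2.
$$
The coefficient of $u^2$ is positive. Hence $\Psi$ is positive definite when $\kappa$ is large.
\end{proof}

Near each fold we use smooth coordinates $w=(u,\ell)$, centered at the fold, with the norm $|w|=\max\{|u|,|\ell|\}$. There are constants $0<c\le1\le C$ such that, for every small $R\in\,]0,1]$, the chart covers $\{|w|\le CR\}$ and
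\begin{equation}\label{loc}
|Gw|\le C|w|,\qquad c|w|^2\le\ell(Gw)-\ell(w)\le C|w|^2\qquad\text{if }|w|\le R.
\end{equation}
Define
$$
a:=R/C,\qquad b:=a\sqrt{c/2C},\qquad 6\delta:=c\,(b/C)^2.
$$
Then $b<a$, $\ 6\delta\le b/C$ and $6\delta\le Cb^2=ca^2/2$. Consider the rectangles
\begin{align*}
P&:=\{|w|\le R\}, & Y&:=\{|u|\le R,\ 2\delta\le\ell\le ca^2-\delta\},\\
B&:=\{|w|\le\delta\}, & Z&:=\{|u|\le b,\ |\ell|\le3\delta\}.
\end{align*}
We have that $B\subset Z\subset\intt P$ and $Y\subset P$.

\begin{Lemma}\label{ZY}
$G(Z)\subset\intt Z\cup\intt Y$.
\end{Lemma}

\begin{proof}
Let $w\in Z$. Then $|w|\le b$, so by \eqref{loc}
$$
|Gw|\le Cb<R,\qquad -3\delta<\ell(Gw)\le3\delta+Cb^2<ca^2-\delta.
$$
If $\ell(Gw)>2\delta$ it follows that $Gw\in\intt Y$. Otherwise $c|w|^2\le5\delta<c\,(b/C)^2$. Then $|Gw|<b$ and $Gw\in\intt Z$.
\end{proof}

\subsection{Proof of Proposition \ref{PB}.}

{\it Idea of the proof:} We push along $\ell$ to erase the folds, and we find a trap for the new map as a union of free tiles. Near a fold the tiles are thin strips which cross the whole of $P$. Their shape forces a trap which touches the support of the push to contain $Y$. Lemma~\ref{ZY} then allows us to undo the push.

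\medskip
{\it Step 1. Erasing the folds.}

By Lemma~\ref{lyap} there are finitely many folds modulo horizontal translations. All the choices below are made invariant under these translations. Take the squares $P$ pairwise disjoint and contained in $\{|y|<L\}$. In each of them let
$$
h(u,\ell):=\big(u,\,\ell+\varphi(u,\ell)\big),
$$
where $\varphi\ge0$ is smooth, supported in $\intt B$, positive at $0$, and so $C^1$ small that $h$ is a diffeomorphism. Thus $h(B)=B$. Extend $h$ by the identity and let $G':=G\circ h$. If there are no fixed points, $G':=G$.

For $w\in P$ we have that
$$
\ell(G'w)\ge\ell(w)+\varphi(w)+c\,|hw|^2>\ell(w).
$$
Outside the squares $B$ the map $G'$ agrees with $G$. Therefore $G'$ has no fixed points.

\medskip
{\it Step 2. The tiles.}

We cover the plane by closed sets of three kinds.
\begin{enumerate}[(i)]
\item The {\it top tiles} $T_i^+:=[i,i+1]\times[L,\infty[$ and the {\it bottom tiles} $T_i^-:=[i,i+1]\times\,]-\infty,-L]$, for $i\in\Z$. They are free for $G'$ because $|x(G'z)-x(z)|\ge2$ on them.
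\item {\it Strips} $\{|u|\le R,\ \ell_i\le\ell\le\ell_{i+1}\}$ which subdivide each $P$. We take their height smaller than $\min_P(\ell\circ G'-\ell)$, so they are free for $G'$.
\item The triangles of a triangulation of the closure of the rest of $\{|y|\le L\}$. Modulo horizontal translations this is a compact surface with corners. Since $G'$ has no fixed points, we can take the triangles so small that they are free for $G'$.
\end{enumerate}
The tiling is locally finite and the tiles have disjoint interiors. Write $\sigma\to\sigma'$ if $G'(\sigma)\cap\sigma'\ne\emptyset$. This defines an oriented graph on the set of tiles.

\begin{Claim}\label{acyclic}
The graph has no cycles.
\end{Claim}

\begin{proof}
Let $\sigma_i$, $i\in\Z/n\Z$, be a shortest cycle. Choose $a_i\in\sigma_i$ with $G'(a_i)\in\sigma_{i+1}$, and let $l\ne i$. If $a_i\in\sigma_l$ then $\sigma_l\to\sigma_{i+1}$. If $G'(a_{i-1})\in\sigma_l$ then $\sigma_{i-1}\to\sigma_l$. In both cases we would get a shorter cycle, which omits $\sigma_i$. So neither point belongs to $\sigma_l$.

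Join $G'(a_{i-1})$ to $a_i$ by an arc $\gamma_i$, possibly reduced to a point, which lies in $\intt\sigma_i$ except perhaps for its ends. The arcs $\gamma_i$ are free and pairwise disjoint, and $G'(\gamma_i)$ meets $\gamma_{i+1}$. Small disc neighbourhoods of these arcs satisfy the hypothesis of Lemma~\ref{franks}. This contradicts Step 1.
\end{proof}

{\it Step 3. A trap for $G'$.}

The image of the ray $\{i\}\times[L+m,\infty[$ is a connected subset of $\{y\ge L\}$ on which $x$ is unbounded above. Hence $T_i^+\to T_n^+$ whenever $n-i$ is large. Similarly $T_n^-\to T_i^-$ whenever $n-i$ is large.

Suppose that there is a path in the graph from a bottom tile to a top tile, and another one from a top tile to a bottom tile. After translation, they go from $T_0^-$ to some $T_i^+$ and from $T_0^+$ to some $T_l^-$. For large $n$ we obtain the cycle
$$
T_0^-\to\cdots\to T_i^+\to T_n^+\to\cdots\to T_{n+l}^-\to T_0^-,
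$$
against Claim~\ref{acyclic}. So one of the two paths does not exist.

Assume that there is no path from the bottom to the top. The other case is identical and gives an upper trap. Let $A$ be the union of the bottom tiles and of all the tiles which can be reached from them. Then $A$ is closed and $\{y\le-L\}\subset A\subset\{y\le L\}$. Every tile which meets $G'(A)$ is contained in $A$. By local finiteness, $G'(A)\subset\intt A$.

\medskip
{\it Step 4. A trap for $G$.}

\begin{Claim}\label{BY}
If $A$ meets the square $B$ of a fold, then $A$ contains its rectangle $Y$.
\end{Claim}

\begin{proof}
Only strips meet $B$. Hence $A$ contains a segment $J=\{0\le u\le a,\ \ell=s\}$ with $|s|\le\delta$. We have that $|hw|\le a$ on $J$, so $G'(J)\subset P$. At the end $u=0$ the point $hw$ is in $B$, and at the end $u=a$ it equals $w$. By \eqref{loc},
$$
\ell\big(G'(0,s)\big)\le\delta+C\delta^2\le2\delta,\qquad
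\ell\big(G'(a,s)\big)\ge ca^2-\delta.
$$
Thus $G'(J)$ meets every level of $\ell$ between $2\delta$ and $ca^2-\delta$. All the strips containing these levels are then contained in $A$.
\end{proof}

Let $A'$ be the union of $A$ with the rectangles $Z$ of those folds whose square $B$ meets $A$. If $z\in A$ is in no square $B$, then $G(z)=G'(z)\in\intt A$. Any other point of $A'$ is in one of the added rectangles $Z$. By Lemma~\ref{ZY} and Claim~\ref{BY} its image under $G$ is in $\intt A'$. Therefore $A'$ is a lower trap of height $L$ for $G$. \qed

\section{Rational values are locked.}\label{Slock}

If $f\in\cH_k$ and $G:=f^q-(0,p)$, then $G\in\cH_{qk}$ depends continuously on $f$, and
\begin{equation}\label{power}
\rho^\pm(G)=q\,\rho^\pm(f)-p.
\end{equation}

\subsection{Continuity.}

The following fact is known (cf.\ \cite{Do,AZ05}). We include the short proof which Proposition~\ref{PB} provides.

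\begin{Lemma}\label{cont}
The function $\rho^+$ is continuous on $\cH_k$.
\end{Lemma}

\begin{proof}
By subadditivity $\rho^+$ is an infimum of continuous functions, hence it is upper semicontinuous. If it is not lower semicontinuous, there are $f_n\to f$ and $p/q$ with $\rho^+(f_n)<p/q<\rho^+(f)$. The maps $G_n:=f_n^q-(0,p)$ have $\rho^+(G_n)<0$. So they have neither fixed points nor upper traps. By Proposition~\ref{PB} they have lower traps, of a height $L$ independent of $n$. The bound of Lemma~\ref{trap}(a) passes to the limit and gives $\rho^+(f)\le p/q$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{D}.}

Write $G_t:=f_t^q-(0,p)$ and
$$
E:=\{\,t\in[0,1]\;|\;G_t\text{ has a lower trap}\,\}.
$$
By Lemma~\ref{trap}, $E$ is open in $[0,1]$ and $1\notin E$. Since $\rho^+(G_0)<0$, the map $G_0$ has neither fixed points nor an upper trap. By Proposition~\ref{PB}, $0\in E$. Let $t_0:=\min([0,1]\setminus E)>0$.

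By \eqref{power} and Lemma~\ref{trap} it is enough to find $t<t_0$ such that $\rho^+\ge0$ on a $C^0$ neighbourhood of $G_t$.

\smallskip
{\it Case 1: For some $t<t_0$ the map $G_t$ has a non-degenerate fixed point.}

This point has index $\pm1$. So every map $C^0$ close to $G_t$ has a fixed point, and hence satisfies $\rho^+\ge0$.

\smallskip
{\it Case 2: For no $t<t_0$ does $G_t$ have a non-degenerate fixed point.}

Then $G_{t_0}$ has none either, because non-degenerate fixed points persist. Since the path is ordinary, all the fixed points of $G_{t_0}$ are folds. By Proposition~\ref{PB}, $G_{t_0}$ has a trap. It is an upper trap because $t_0\notin E$. For $t<t_0$ close to $t_0$ it is still an upper trap for all maps close to $G_t$. These maps satisfy $\rho^+\ge\rho^-\ge0$. \qed

\subsection{Proof of Theorem \ref{A}.}

\begin{Lemma}\label{paths}
The $C^\infty$ maps are dense in $\cX$. Every neighbourhood $\cU$ of a map $f\in\cX$ contains a neighbourhood $\cV$ of $f$ such that any two $C^\infty$ maps in $\cV$ are joined by a $C^\infty$ path in $\cU$.
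\end{Lemma}

\begin{proof}
The spaces $\cD^r$ and $\cO^\beta$ are open in locally convex affine spaces, and we can use segments. In $\cA^r$ the density is Zehnder's theorem \cite{Ze}: on a compact symplectic manifold, $C^\infty$ symplectic diffeomorphisms are $C^r$ dense among $C^r$ ones.

Let $f_0,f_1\in\cA^r$ be smooth and close to $f$. Then $h:=f_1\circ f_0^{-1}$ commutes with $\Z^2$ and is $C^r$ close to the identity. The formula $X\big(\tfrac12(z+h(z))\big)=h(z)-z$ defines a smooth, periodic and $C^r$ small vector field $X$. Let
$$
h_t:=(\id+\tfrac t2X)\circ(\id-\tfrac t2X)^{-1},\qquad 0\le t\le 1.
$$
Then $h_0=\id$ and $h_1=h$. We have that
$$
\det(I+\tfrac t2DX)-\det(I-\tfrac t2DX)=t\operatorname{div}X.
$$
Since $h_1$ preserves area, $\operatorname{div}X=0$, and then every $h_t$ preserves area. The path is $h_t\circ f_0$. In $\cA^r_c$ we correct the flux of the approximations and of the paths by small vertical translations.
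\end{proof}

Suppose that $\rho^+$ is not locally constant at $f$. Let $\cU$ be an open neighbourhood of $f$ and let $\cV$ be given by Lemma~\ref{paths}. By Lemma~\ref{cont} there are smooth maps $f_0,f_1\in\cV$ and a rational number with
$$
\rho^+(f_0)<p/q<\rho^+(f_1).
$$
Join them by a smooth path in $\cU$. By Proposition~\ref{ord} we can compose this path with arbitrarily small shears so that it becomes ordinary at $p/q$. The new path is still in $\cU$, and its ends still satisfy the inequalities above. By Theorem~\ref{D} it contains a map near which $\rho^+\equiv p/q$ in the $C^0$ topology.

This proves the second statement of Theorem~\ref{A}. It implies that each of $\rho^+$, $\rho^-$ is locally constant on an open and dense set. The intersection of these two sets is $\cS(\cX)$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{E}:}
By Proposition~\ref{ord} the paths which are ordinary at every rational number form a residual set. For such a path apply Theorem~\ref{D}, with the suitable orientation, in any interval on which $\rho^+(f_t)$ is not constant. This gives a subinterval on which it is constant. \qed

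\section{Irrational endpoints can be moved in the $C^1$ topology.}\label{Sclose}

Theorem~\ref{B} is an immediate consequence of

\begin{Proposition}\label{close}
Let $f\in\cD^1$ and suppose that $\alpha:=\rho^+(f)$ is irrational. Then there are lifts $h$ of Hamiltonian diffeomorphisms of $\T^2$, arbitrarily $C^1$ close to the identity, such that $\rho^+(f\circ h)>\alpha$.
\end{Proposition}

Indeed, if $f$ preserves area then so does $f\circ h$, and it has the same flux.

\subsection{A tiled tower.}

Fix $0<\theta\le\frac12$. Rotating and rescaling one compactly supported Hamiltonian flow gives an absolute constant $C_0$ with the following property. If $d(z,z')\le\theta\varrho$ and $\varrho$ is small, there is a Hamiltonian diffeomorphism supported in the ball $B(z,\varrho)$, which sends $z$ to $z'$ and is $C_0\theta$-close to the identity in the $C^1$ norm. Our $h$ will be a product of such maps with disjoint supports.

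For a square $Q$ write $s(Q)$ for its side and $nQ$ for the closed concentric square of side $n\,s(Q)$. An open square $W$ is partitioned by the half-open dyadic squares $Q$ which are maximal for the property $9Q\subset W$. Call them the {\it cells} of $W$. If $Q$ is a cell, the distance in the maximum norm from any point of $3Q$ to $\partial W$ is between $3s(Q)$ and $11s(Q)$. Hence there is an absolute constant $K$ such that $3Q\cap3Q'\ne\emptyset$ for at most $K$ cells $Q'$, including $Q$. Choose $\eta>0$ with
\begin{equation}\label{eta}
\eta\,(4/\theta)^{2K}<\tfrac14.
\end{equation}

Let $\bar f$ be the map induced by $f$ on $\T^2$, and let $\mu$ be an ergodic probability with $\int\psi_2\,d\mu=\alpha$. Since $\alpha$ is irrational, there is a non-periodic point $z_*$ in the support of $\mu$. Let $N$ and $\chi$ be given by Lemma~\ref{pugh} for $\eta$ and $A_i:=D\bar f^i(z_*)$. Write
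$$
F_i(w):=\bar f^i(z_*+\chi w),\qquad \lambda_i:=\|(A_i\chi)^{-1}\|^{-1}.
$$
Take an open square $W$ centered at $0$, so small that the sets $V_i:=F_i(W)$, $0\le i\le N$, lie in pairwise disjoint small discs, and that
$$
\tfrac12|A_i\chi(w-w')|\le d(F_iw,F_iw')\le2|A_i\chi(w-w')|\qquad\text{for }w,w'\in W.
$$
Then every cell $Q$ has the following two properties for $0\le i<N$.
\begin{enumerate}[(i)]
\item For $a,b\in Q$ there are points $w_0=a,w_1,\dots,w_N=b$ in $2Q$ such that $d(F_iw_i,F_iw_{i+1})\le2\eta\,\lambda_i\,s(Q)$.
\item The points at distance less than $\frac14\lambda_i\,s(Q)$ from $F_i(2Q)$ belong to $F_i(3Q)$.
\end{enumerate}

Choose a bounded Borel section $\iota:\T^2\to\R^2$ of the projection, continuous on each $V_i$, and let
$$
\nu(z):=y\big(f(\iota z)\big)-y\big(\iota(\bar fz)\big)\in\Z.
$$
The function $\nu$ is constant on each $V_i$ with $i<N$. It differs from $\psi_2$ by a bounded coboundary, so $\int\nu\,d\mu=\alpha$.

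A {\it loop} is a finite, cyclically ordered sequence of pairs $(z_n,z_n')$ of points of $\T^2$ such that $z_{n+1}=\bar f(z_n')$, and either $z_n=z_n'$ or both points are in the same $V_i$ with $i<N$. Its {\it excess} is $\sum_n(\nu(z_n')-\alpha)$.

Suppose that two pairs $(z_l,z_l')$, $(z_n,z_n')$ lie in the same $V_i$, $i<N$. Exchanging $z_l'$ and $z_n'$ splits the loop into two shorter loops, one containing $(z_l,z_n')$ and the other containing $(z_n,z_l')$. Their excesses add up to the original excess. If this is positive, we {\it cut} the loop by keeping one of the two which has positive excess.

\subsection{Proof of Proposition \ref{close}.}

{\it Step 1. A loop with positive excess.}

Some cell $Q$ has $\mu(F_0(Q))>0$. Let $\tau$ be the first return time to $F_0(Q)$. By Kac's formula,
$$
\int_{F_0(Q)}\ \sum_{n<\tau(z)}\big(\nu(\bar f^nz)-\alpha\big)\,d\mu(z)=0.
$$
The integrand never vanishes because $\alpha$ is irrational, so it is positive at some point $z$. The pair $(\bar f^{\tau(z)}z,z)$, followed by the orbit of $z$, is a loop with positive excess.

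Consider the loops with positive excess in which every pair of distinct points lies in a set $F_0(Q)$, with $Q$ a cell. Take a shortest one. It has at most one pair in each $F_0(Q)$, since otherwise we could cut it.

\medskip
{\it Step 2. Spreading the jumps.}

Let $(z_n,z_n')=(F_0a,F_0b)$ be a pair of this loop with $a,b\in Q$. For $0\le i<N$ replace the pair of index $n+i$ by $(F_iw_i,F_iw_{i+1})$, using the points given by (i). Do this for every pair in $V_0$. We get a loop with the same excess, because $\nu$ is constant on each $V_i$. Each of its pairs in $V_i$, $i<N$, comes from a cell, and different pairs in the same $V_i$ come from different cells. Denote by $S_i(Q)\subset F_i(2Q)$ the set of points of the pair which comes from $Q$.

\medskip
{\it Step 3. Separating the jumps.}

We now cut repeatedly. At each stage every pair $(z_n,z_n')$ in $V_i$, $i<N$, carries a finite set $\cC_n$ of cells, such that
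$$
z_n,z_n'\in S_n:=\textstyle\bigcup_{Q\in\cC_n}S_i(Q).
$$
Different pairs in the same $V_i$ carry disjoint sets. At the beginning $\cC_n$ consists of the cell from which the pair comes. Let $B_n$ be the closed ball with center $z_n$ and radius $\theta^{-1}\diam S_n$. If two balls $B_l$, $B_n$ of pairs in the same $V_i$ meet, we cut at these pairs and give the set $\cC_l\cup\cC_n$ to the new pair.

\begin{Claim}
At every stage $\#\cC_n\le K$ and $B_n\subset V_i$. Moreover, if $Q_n$ is a largest cell in $\cC_n$, then
\begin{equation}\label{diam}
\diam S_n\le2\eta\,(4/\theta)^{\#\cC_n-1}\lambda_i\,s(Q_n).
\end{equation}
\end{Claim}

\begin{proof}
At the beginning \eqref{diam} is property (i). If $B_l$ meets $B_n$, then
$$
\diam(S_l\cup S_n)\le(1+\theta^{-1})(\diam S_l+\diam S_n)\le(4/\theta)\max\{\diam S_l,\diam S_n\}.
$$
So, by induction, a new pair satisfies \eqref{diam} and carries at most $2K$ cells. For any pair with these two properties, every point of $B_n$ is at distance at most
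$$
(2/\theta)\diam S_n\le\eta\,(4/\theta)^{2K}\lambda_i\,s(Q_n)
$$
from $S_i(Q_n)$. By \eqref{eta} and (ii), $S_n\subset B_n\subset F_i(3Q_n)\subset V_i$. Hence $2Q$ meets $3Q_n$ for every $Q\in\cC_n$. Therefore $\#\cC_n\le K$.
\end{proof}

Each cut shortens the loop, so the process stops. The final loop has positive excess and its balls $B_n$ are pairwise disjoint. In particular no ball $B_n$ contains a point $z_l$ with $l\ne n$. Since $d(z_n,z_n')\le\diam S_n$, there is a Hamiltonian diffeomorphism $\bar h$, supported in the balls and $C_0\theta$-close to the identity, with $\bar h(z_n)=z_n'$ for all $n$.

The lift $h$ of $\bar h$ close to the identity sends $\iota z_n$ to $\iota z_n'$. Thus $(z_n)$ is a periodic orbit of $\bar f\circ\bar h$, whose vertical displacement under $f\circ h$ in one period is $\sum_n\nu(z_n')$. The excess is positive, so $\rho^+(f\circ h)>\alpha$. Since $\theta$ can be taken arbitrarily small, this finishes the proof. \qed

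\appendix

\section{Ordinary paths.}\label{Aord}

The generic bifurcations of periodic points were described by Brunovsk\'y \cite{Br} and, for area preserving maps, by Meyer \cite{Me}. We need only a small part of their description, but with perturbations which preserve all our spaces.

Let $X_H$ be the Hamiltonian vector field of a trigonometric monomial $H(z)=\cos(2\pi\langle\omega,z\rangle+\vartheta)$, $\omega\in\Z^2$. It is constant along its own orbits, so its flow is $z\mapsto z+sX_H(z)$. We call these maps {\it shears}. They are entire, they commute with $\Z^2$, they preserve area and they have zero flux. Composition on the left with a shear preserves each of the spaces $\cX$, and the result depends continuously on $s$ and on the map.

\begin{Proposition}\label{ord}
Fix $p/q$ in lowest terms. Being ordinary at $p/q$ is an open condition on paths in $\cD^2$. Given a $C^\infty$ path $(f_t)$ in $\cD^\infty$, there is a composition $h$ of finitely many shears such that $(h\circ f_t)$ is ordinary at $p/q$. The shears can be taken with fixed Hamiltonians and arbitrarily small times at each of the two steps of the proof.
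\end{Proposition}

\begin{proof}
Write $G_t:=f_t^q-(0,p)$, $M:=DG_t(z)$ and $D:=M-I$. A fixed point $z$ of $G_t$ is degenerate and not a fold if and only if there are a unit vector $e$ and a unit linear form $\xi$ with
$$
De=0,\qquad\xi D=0,\qquad\xi\big(D^2G_t(z)(e,e)\big)=0.
$$
This is a closed condition on the 2-jet, and the fixed points lie in a set which is compact modulo horizontal translations. This proves the openness.

Let $z_0$ be a fixed point of $G_t$. Since $\gcd(p,q)=1$, its projection to $\T^2$ has minimal period $q$. Let $H$ be a trigonometric polynomial with any prescribed 3-jet at this point and with zero 3-jet at the other points of its orbit. Compose $f_t$ with the shears of the monomials of $H$, with times proportional to their coefficients. The resulting first variation of $G_t$ has the same 2-jet at $z_0$ as $X_H\circ G_t$. Take the 3-jet of $H$ homogeneous about $z_0$.
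\begin{enumerate}[(a)]
\item In degree 1, the variation of $G_t(z_0)$ is an arbitrary vector.
\item In degree 2, $G_t(z_0)$ does not vary, and the variation of $D$ is $SM$, where $S$ is an arbitrary matrix with $\tr S=0$.
\item In degree 3, the 1-jet does not vary. For $e\ne0$ with $Me=e$, the variation of $D^2G_t(z_0)(e,e)$ is an arbitrary vector.
\end{enumerate}

{\it Step 1. Fixed points with $D=0$.} They are zeros of
$$
\Phi:=\big(G_t(z)-z,\ D_{12},\ D_{21}\big)\in\R^4.
$$
By (a) and (b), at each of them $\Phi$ is a submersion with respect to the times of finitely many shears. By compactness one family $h_s$, $s\in\R^n$, of compositions of shears serves for all of them. For small $s$, the fixed points with $D=0$ of the perturbed path lie near those of the original path. Hence the corresponding triples $(t,z,s)$ lie in a finite union of manifolds of dimension $3+n-4<n$. Their projection to $\R^n$ has measure zero. So for almost every small $s$ the path $h_s\circ f_t$ has no such points. Replace $(f_t)$ by this path.

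{\it Step 2. Fixed points with $D$ of rank one.} The property obtained in Step 1 is open. Near a fixed point which is degenerate and not a fold, let $e:=(\adj D)e_0$ and $\xi:=\xi_0\adj D$, where $e_0$, $\xi_0$ are fixed and chosen so that $e,\xi\ne0$. All nearby points of this type are zeros of
$$
\Phi:=\big(G_t(z)-z,\ \det D,\ \xi(D^2G_t(z)(e,e))\big)\in\R^4.
$$
At the given point $M\adj D=\adj D$. So the variation of $\det D$ in (b) is
$$
\tr\big((\adj D)SM\big)=\tr(S\adj D).
$$
It is non-zero for some $S$, because $\adj D$ has rank one and is therefore not a scalar matrix. Together with (a) and (c), this shows that $\Phi$ is a submersion with respect to the times of finitely many shears. We conclude as in Step~1.
\end{proof}

\section{Pugh's linear lemma.}

This is the two dimensional case of the algebraic part of the closing lemma \cite{Pu}. We include a proof of the form used in section~\ref{Sclose}.

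\begin{Lemma}\label{pugh}
Given $\eta>0$ and a sequence $(A_i)_{i\ge0}$ in $GL(2,\R)$, there are $N\ge1$ and $\chi\in GL(2,\R)$ with the following property. For every square $Q$ with sides parallel to the axes and all $a,b\in Q$, there are points $w_0=a,w_1,\dots,w_N=b$ in $2Q$ such that
$$
|A_i\chi(w_{i+1}-w_i)|\le\eta\,\|(A_i\chi)^{-1}\|^{-1}s(Q),\qquad0\le i<N.
$$
\end{Lemma}

\begin{proof}
We can assume that $s(Q)=1$. At all the times not mentioned below we take $w_{i+1}=w_i$.

Suppose that $\|A_i\|\,\|A_i^{-1}\|\le\Lambda$ for some $\Lambda$ and infinitely many $i$. Take $\chi=I$, and go from $a$ to $b$ in equal steps at $n>2\Lambda/\eta$ of these times.

Otherwise a subsequence of $A_i/\|A_i\|$ converges to a matrix of rank one. Including a rotation in $\chi$, we can assume that its kernel is $\R e_2$. Fix $n>2/\eta$ and let $\chi:=\operatorname{diag}(\epsilon,1)$. Let $v_i$ be a unit vector which is most contracted by $A_i\chi$. Any step of length at most $\eta$ parallel to $v_i$ satisfies the required inequality at time $i$.

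As $\epsilon\to0$ we have that $\pm v_i\to e_1$ for each $i<n$. Fix $\epsilon$ so that these $n$ vectors, with suitable signs, are very close to $e_1$. For this $\epsilon$ we have that $\pm v_i\to e_2$ along the subsequence. Choose $n$ later times at which $v_i$ is very close to $e_2$.

Let $\bar v_1$, $\bar v_2$ be the averages of the two groups of vectors, and write $b-a=s_1\bar v_1+s_2\bar v_2$. Then $(s_1,s_2)$ is close to $b-a$, so $|s_1|,|s_2|\le2$. Take the steps $s_1v_i/n$ at the times of the first group and $s_2v_i/n$ at those of the second. They have length less than $\eta$ and they add up to $b-a$. The points $w_i$ stay close to the path from $a$ to $b$ formed by a horizontal and a vertical segment. Hence they stay in $2Q$.
\end{proof}

\end{document}
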